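\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremmain}{Main Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\htop}{h_{top}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Non-monotonicity of entropy for real critical orders]
{Non-monotonicity of entropy for multimodal maps with real critical orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
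Milnor's Monotonicity Conjecture, proved by Bruin and van Strien, says that the level sets of topological entropy are connected in the space of real polynomial interval maps with real critical points. For maps with one turning point, Smania has recently extended this to every real critical order $\ell>1$. We show that the common generalization of these two theorems is false. For each number $b\ge 3$ of turning points there is a non-empty open set of critical orders for which a whole interval of entropy levels have disconnected level sets, and for which Thurston Rigidity fails. This happens whenever $b-1$ of the orders lie in a certain open dense set and the remaining order is close enough to $1$.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $I=[-1,1]$. A continuous map $f\colon I\to I$ is \emph{$b$-modal} if it has $b$ turning points and is strictly monotone on each of the $b+1$ \emph{laps} into which they cut $I$. Its topological entropy $\htop(f)$ is the exponential growth rate of the number of laps of $f^n$, see \cite{MSz}. This paper is about the way in which $\htop(f)$ depends on $f$.

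In the quadratic family the dependence is monotone \cite{MT,Dou,Tsu}. With several parameters there is no preferred direction, and Milnor \cite{Mil} proposed to ask instead that the \emph{isentropes}, the level sets of $\htop$, be connected. He conjectured that this is so for real polynomials with only real critical points. The conjecture was proved by Milnor \& Tresser \cite{MTr} in degree three and by Bruin \& van Strien \cite{BS} in every degree. Kozlovski \cite{Koz} later found a shorter proof. These proofs rest on rigidity theorems from complex dynamics, such as \cite{KSS}.

The statement, however, is about real maps, and it is an old question whether the complex plane has anything to do with its truth. The standard test case is the family $|x|^\ell+c$ with $\ell>1$ real. Levin, Shen \& van Strien \cite{LSS} obtained partial results for large $\ell$. Very recently Smania \cite{Sma} proved by real methods that entropy is monotone in this family for \emph{every} $\ell>1$; see also \cite{BR}. Thus monotonicity holds for any number of turning points of order two, and for one turning point of any order. One would expect it to hold for any number of turning points of any orders.

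To make this precise, fix a \emph{shape} $\epsilon\in\{+1,-1\}$ and a vector of \emph{orders} $\ell=(\ell_1,\dots,\ell_b)\in[1,\infty)^b$. Let $P^b_\epsilon(\ell)$ be the space of $b$-modal maps $f\colon I\to I$ such that
\begin{enumerate}
\item $f(\partial I)\subset\partial I$, and $f$ increases on its first lap if and only if $\epsilon=+1$;
\item for some $A>0$, with $c_1<\dots<c_b$ the turning points of $f$,
\begin{equation}\label{eq:family}
|f'(x)|=A\prod_{i=1}^b|x-c_i|^{\ell_i-1}.
\end{equation}
\end{enumerate}
For $\ell=(2,\dots,2)$ this is exactly the space of polynomials in Milnor's conjecture, and for $b=1$ it is the power family in an affine coordinate. When all $\ell_i>1$, its maps are $C^1$ and have negative Schwarzian derivative, because $\log|f'|$ is strictly concave on each lap. The space is parametrized by the critical values, which range over a convex set that does not depend on $\ell$, see Lemma~\ref{lem:param}.

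\begin{theoremmain}[Failure of monotonicity for real critical orders]
Let $b\ge3$, $\epsilon\in\{+1,-1\}$ and $k\in\{1,\dots,b\}$. There is an open and dense set $\mathcal O\subset(1,\infty)^{b-1}$ with the following property. If $(\ell_i)_{i\ne k}\in\mathcal O$ and $\ell_k>1$ is sufficiently close to $1$, then the sets
$$
\{f\in P^b_\epsilon(\ell)\ ;\ \htop(f)=h\}\quad\text{and}\quad\{f\in P^b_\epsilon(\ell)\ ;\ \htop(f)\le h\}
$$
are disconnected for every $h$ in a non-degenerate interval.
\end{theoremmain}

What we construct is a closed ball in the interior of the parameter space such that the entropy at some point inside is smaller than anywhere on the boundary. So connectedness cannot be restored by adding maps with colliding turning points.

The set $\mathcal O$ is dense in every line parallel to a coordinate axis. In particular there are counterexamples in which $b-2$ critical points are quadratic and another has order as close to $2$ as we please. There are also counterexamples with $\ell$ arbitrarily close to $(1,\dots,1)$.

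For polynomials, one source of monotonicity is \emph{Thurston Rigidity}: a map whose critical orbits are finite is determined by its combinatorics. Here two such maps are \emph{combinatorially equivalent} if an increasing homeomorphism of $I$ matches their turning points and conjugates them on the union of the critical orbits. This principle also breaks down.

\begin{theorema}
The set $\mathcal O$ can be chosen so that, under the assumptions of the Main Theorem, $P^b_\epsilon(\ell)$ contains two distinct maps with finite critical orbits which are combinatorially equivalent.
\end{theorema}

\subsection{Related results and some questions}
It has long been known that entropy need not be monotone for unimodal maps of a specially chosen form, even with negative Schwarzian derivative \cite{NY,Bru}. In \eqref{eq:family} there is no form to choose: the orders and the shape determine the family. Filom \& Pilgrim \cite{FP} found disconnected isentropes among real quadratic rational maps. For polynomials, Bruin \& van Strien \cite{BS2} showed that entropy is not monotone in each critical value separately. Our construction also exploits the indirect effect of one critical value on the orbit of another.

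The results have definite limits. We give no estimate of how close to $1$ the order $\ell_k$ must be, and the bound depends on the other orders. We do not know whether $(2,\dots,2)\in\mathcal O$. The construction needs three turning points, so it says nothing about the conjecture, recalled in \cite{BS}, that the entropy of $af$ increases with $a$ for symmetric concave unimodal $f$ with negative Schwarzian derivative. It also leaves the following open.

\begin{question}
Are the isentropes in $P^b_\epsilon(\ell)$ connected when $b=2$? When all orders are equal? When all orders are at least $2$?
\end{question}

\section{Strategy of the proof, organization of the paper and notation}

This section is informal, and only its last subsection is used later. Having a local minimum of entropy is an open condition on $\ell$, so we may work with $\ell_k=1$. The turning point $c_k$ is then a \emph{corner}. Let us take $b=3$ and call the corner $c_1$.

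\subsection{A periodic corner does not control its own scale}
Suppose that a return map near $c_1$ looks like $\xi\mapsto u-S|\xi|^{\ell_1}$, and let $-r$ be its orientation preserving repelling fixed point. The interval $U_1=[-r,r]$ is invariant exactly when $Sr^{\ell_1-1}\le2$. For a quadratic critical point this is essentially a bound on $r$. For a corner it reads $S\le2$, and so it is decided by the small variations of $S$ caused by the other parameters.

\subsection{Trapping the other turning points}
We arrange that an interval $U_2\ni c_2$ is folded into $U_1$ and an interval $U_3\ni c_3$ is folded into $U_2$. As long as each fold stays inside its target, the entropy has a constant value $h_0$. If some fold sticks out at the far end, the entropy is larger. The interval $U_2$ can have length of order $r^{1/\ell_2}$, which is much larger than $r$, and so $c_3$ can be pushed correspondingly far. We choose the combinatorics so that pushing $c_3$ \emph{lowers} $S$. The invariance condition for $U_1$ then takes roughly the form
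$$
g_0+C_1r-C_2\,r^{1/\ell_2}\le0,\qquad C_1,C_2>0 .
$$
If $g_0>0$ is small, this holds on an interval of values of $r$ which stays away from $0$. The result is an island of entropy $h_0$ surrounded by maps of larger entropy. The constant $g_0$ is adjusted by a small change of $\ell_2$, and this is why the set $\mathcal O$ appears.

\subsection{Organization of the paper}
Section~\ref{sec:space} describes the parameter space and reduces the problem to finding a local minimum of entropy. Section~\ref{sec:family} builds a family of maps near a map with a periodic corner of slope two, and Section~\ref{sec:entropy} determines where in this family the entropy is smallest. The Main Theorem and Theorem~A are proved in Section~\ref{sec:proof}. The existence of the map with a periodic corner is established last, in Section~\ref{sec:corner}.

\subsection{Notation used in this paper}
The integer $b\ge3$ and the shape $\epsilon$ are fixed.
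\begin{itemize}
\item[-] Analytic means real analytic.
\item[-] A quantity depending on $n$ is \emph{exponentially small} if it is $O(e^{-cn})$ for some $c>0$, uniformly in the other variables. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.
\item[-] An iterate $f^N$ is \emph{regular} on a compact set $T$ if none of the sets $T,f(T),\dots,f^{N-1}(T)$ contains a turning point.
\item[-] $h_*=\frac12\log\big((b+1)^2-1\big)$. Note that $\log2<h_*<\log(b+1)$.
\end{itemize}

\section{The space $P^b_\epsilon(\ell)$ is parametrized by critical values}\label{sec:space}

\subsection{The parametrization}
Put $v_0=-\epsilon$ and $v_{b+1}=(-1)^b\epsil$, where these are the prescribed values $f(-1)$ and $f(1)$, and let
$$
\tilde\V=\{v\in\R^b\ ;\ (-1)^j\epsilon\,(v_{j+1}-v_j)>0\text{ for }0\le j\le b\},\qquad \V=\tilde\V\cap I^b .
$$
The next lemma is well known for polynomials, and the proof is the usual one, compare \cite[Section II.4]{MS} and \cite{MTr}.

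\begin{lemma}\label{lem:param}
For $v\in\tilde\V$ and $\ell\in[1,\infty)^b$ there is a unique continuous $f=f_{v,\ell}\colon I\to\R$ with turning points $c_1<\dots<c_b$ which satisfies \eqref{eq:family} and $f(-1)=v_0$, $f(c_i)=v_i$, $f(1)=v_{b+1}$. The numbers $A$ and $c_i$ are analytic in $(v,\ell)$. Thus $P^b_\epsilon(\ell)$ is identified with $\V$.
\end{lemma}

\begin{proof}
Put $c_0=-1$, $c_{b+1}=1$ and $H_j=\int_{c_j}^{c_{j+1}}|f'|$ for $0\le j\le b$. Rescaling the interval of integration to $[0,1]$ shows that $H_j$ is analytic in $(A,c,\ell)$. It is enough to prove that $(A,c)\mapsto H\in(0,\infty)^{b+1}$ is a proper local diffeomorphism.

Suppose that $\dot H=0$ in a direction $(\dot A,\dot c)$. The $N$ turning points of order $>1$ cut $I$ into $N+1$ intervals. Over each of them $\int|f'|R=0$, where
$$
R(x)=\frac{\dot A}A-\sum_i\frac{(\ell_i-1)\dot c_i}{x-c_i}.
$$
So $R$ has $N+1$ zeros, and therefore vanishes identically. Hence $\dot A=0$, and $\dot c_i=0$ if $\ell_i>1$. If $\ell_i=1$, then $0=\dot H_0+\dots+\dot H_{i-1}=|f'(c_i\pm)|\,\dot c_i$, so again $\dot c_i=0$. Properness follows from
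\begin{equation}\label{eq:proper}
\textstyle\sum_jH_j\asymp A\quad\text{and}\quad H_j\le CA\,(c_{j+1}-c_j),
\end{equation}
where the constants depend only on $\ell$.
\end{proof}

The same rescaling, applied to $\int_{c_i}^x|f'|$, shows that near $c_i$
\begin{equation}\label{eq:chart}
|f(x)-v_i|=|\psi_i(x)|^{\ell_i},
\end{equation}
where $\psi_i$ is a local diffeomorphism with $\psi_i(c_i)=0$, analytic in $(x,v,\ell)$. We are free to replace $\psi_i$ by $-\psi_i$.

\subsection{Wells}
We use two theorems of Misiurewicz, see \cite{Mis} and \cite[Section 4.5]{ALM}. Both refer to the $C^0$ topology. First, $\htop$ is lower semicontinuous on the space of continuous self-maps of $I$. Second, if $b$-modal maps $f_n$ converge to a $b$-modal map $f$, then $\limsup\htop(f_n)\le\max\{\htop(f),\log2\}$. Together they show that
\begin{equation}\label{eq:cont}
(v,\ell)\mapsto\max\{\htop(f_{v,\ell}),\log2\}\quad\text{is continuous on }\V\times[1,\infty)^b .
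\end{equation}

\begin{definition}
A non-empty compact subset $K$ of the interior of $\V$ is a \emph{well} for the orders $\ell$ if
$$
h_*<\min_{v\in K}\htop(f_{v,\ell})<\min_{v\in\partial K}\htop(f_{v,\ell}).
$$
\end{definition}

\begin{lemma}\label{lem:well}
A well for $\ell$ is a well for all orders close to $\ell$. If $K$ is a well and $\min_K\htop\le h<\min_{\partial K}\htop$, then $\{\htop=h\}$ and $\{\htop\le h\}$ are disconnected subsets of $P^b_\epsilon(\ell)$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:cont}. For the second, take $w\in\V$ with $|w_i|=1$ for $i\ge3$ and with $w_1,w_2$ close to $0$. By \eqref{eq:proper}, $c_3-c_2$ is bounded below, so the short interval $f[c_1,c_2]$ misses $c_2$ or $c_3$. Then $f^2$ has fewer than $(b+1)^2$ laps. Lap numbers are submultiplicative, so $\htop(f_{w,\ell})\le h_*$ and $w\notin K$.

Join $w$ by a segment to a point where $\min_K\htop$ is attained. By \eqref{eq:cont} the value $h$ is taken on this segment both before it first meets $\partial K$ and after it last does so. Hence both sets meet $K$ and its complement, while neither meets $\partial K$.
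\end{proof}

\subsection{Inverse branches near the full map}\label{ss:branches}
Let $v^*\in\V$ be the point with all $|v_i^*|=1$, and fix orders $\ell^*$. The map $f_*=f_{v^*,\ell^*}$ takes each lap onto $I$ and has entropy $\log(b+1)$. Fix a compact interval $I'\subset(-1,1)$ whose interior contains the turning points of $f_*$.

\begin{lemma}\label{lem:branches}
For $(v,\ell)$ near $(v^*,\ell^*)$ and each $i$ there are a number $\lambda_i>1$, a chart $\varphi_i$ near the endpoint $v_i^*$ which vanishes at $v_i^*$ and is positive inside $I$, and a function $\zeta_i\colon I'\to(0,\infty)$ with $\zeta_i'\neq0$, all analytic in all variables, with the following property. For every $n\ge0$,
$$
G_{i,n}=\varphi_i^{-1}\circ(\lambda_i^{-n}\zeta_i)
$$
is an inverse branch of an iterate $f^N$. The distance from the turning points to the intervals $f^j(G_{i,n}(I'))$, $0\le j<N$, has a positive lower bound independent of $n$, $v$ and $\ell$.
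\end{lemma}

\begin{proof}
The endpoint $\omega=f^2(v_i^*)$ is fixed by $f^2$. The lap of $f_*^2$ at $\omega$ is mapped onto $I$, and by \eqref{eq:family} $|Df_*^2|$ does not increase along this lap as we move away from $\omega$. So $\omega$ is repelling, and the iterates of the inverse branch $\gamma$ of $f_*^2$ which fixes $\omega$ converge to $\omega$ uniformly on $I$.

For $f$ near $f_*$ let $\lambda_i=Df^2(\omega)$ and let $\Phi$ be the linearizing chart of $f^2$ at $\omega$, positive inside $I$. Fix $N_0$ large. The branch $\gamma^{N_0}|I'$ persists for $f$ near $f_*$, and we take $\varphi_i=\Phi\circ f^2$ and $\zeta_i=\Phi\circ\gamma^{N_0}$. All but the last $2N_0$ of the intervals in the statement lie near $\partial I$. For $f_*$, the last $2N_0$ are compact subsets of the interiors of laps.
\end{proof}

Choose $\rho_0>0$ so small that the intervals $D_i=\psi_i^{-1}[-\rho_0,\rho_0]$ are disjoint, lie in $I'$, and miss all the intervals in Lemma~\ref{lem:branches}. By lower semicontinuity we may shrink $\rho_0$ and the neighborhood of $(v^*,\ell^*)$ so that, for $v\in\V$,
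\begin{equation}\label{eq:high}
\text{flattening $f$ on subintervals of the $D_i$ leaves the entropy above }h_* .
\end{equation}

The functions $t_i=\varphi_i(v_i)$ are analytic coordinates on $\tilde\V$ near $v^*$. By \eqref{eq:chart},
\begin{equation}\label{eq:kappa}
|\psi_i(x)|^{\ell_i}=\kappa_i\big(\varphi_i(f(x))-t_i\big)
\end{equation}
near $c_i$, where $\kappa_i$ is analytic, $\kappa_i(0)=0$ and $\kappa_i'(0)>0$. Put
$$
\zeta_{ij}(\xi)=\zeta_i\big(\psi_j^{-1}(\pm\xi)\big),\qquad|\xi|\le\rho_0,
$$
with the sign chosen, for each pair $i,j$, so that $\zeta_{ij}$ is \emph{decreasing}. Finally fix an integer $m$ such that
\begin{equation}\label{eq:m}
\lambda_i^m\min\zeta_i\ge2\max\zeta_i\quad\text{for all }i.
\end{equation}

\section{A family of maps near a periodic corner}\label{sec:family}

The left to right order of the turning points plays no further role. We relabel them so that $k=1$ and so that any one of the other turning points, chosen in advance, has index $b-1$. We assume that
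$$
\ell_1^*=1,\qquad\ell_i^*>1\quad(i\ge2).
$$
Until Section~\ref{sec:proof} we keep $\ell_i=\ell_i^*$ for $i\ne b-1$ and vary only $\mu=\ell_{b-1}$. Let $B=\{2,\dots,b\}\setminus\{b-1\}$.

\subsection{Periodic corners of slope two}
Suppose that, for some map $f_0$, the corner $c_1$ has period $q$, its orbit contains no other turning point, and $|Df_0^q(c_1\pm)|=2$. For nearby maps, and with a suitable sign of $\psi_1$,
\begin{equation}\label{eq:return}
\psi_1\circ f^q\circ\psi_1^{-1}(\xi)=u-\Theta(|\xi|).
\end{equation}
Here $u$ and $\Theta$ are analytic in all variables, $u$ is near $0$, $\Theta(0)=0$ and $\Theta'(0)$ is near $2$. Define analytic functions $r$ and $g$ of the parameters, both vanishing at $f_0$, by
\begin{equation}\label{eq:rg}
\Theta(r)=u+r,\qquad g=\frac{\Theta(r)}r-2 .
\end{equation}
If $r>0$, then $-r$ is a repelling fixed point of \eqref{eq:return}. Since $u-r=rg$, the interval $[-r,r]$ is invariant if and only if $g\le0$.

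\begin{proposition}\label{prop:base}
Arbitrarily close to $(v^*,\ell^*)$ there is a map $f_0$, with orders as above and $\mu=\mu_0$, which has the following properties.
\begin{enumerate}
\item[(a)] The corner $c_1$ has period $q$, its orbit contains no other turning point, and $|Df_0^q(c_1\pm)|=2$.
\item[(b)] $t_i=0$ for $i\in B$, and $f_0^s(c_{b-1})=c_b$ for some $s$, with $f_0^{s-1}$ regular at $v_{b-1}$.
\item[(c)] On the side $\psi_1<0$, and arbitrarily close to $c_1$, there are compact intervals which are mapped onto $I'$ by a regular iterate.
\item[(d)] Let $a=\psi_b(f^s(c_{b-1}))$ and $p=(a,(t_i)_{i\in B})$. For $\mu$ near $\mu_0$, the functions $(r,p)$ are coordinates on $\tilde\V$ near $f_0$, and in these coordinates
$$
\partial g/\partial r>0,\qquad\partial g/\partial a\ne0 .
$$
\item[(e)] The value of $g$ at $(r,p)=(0,0)$, as a function of $\mu$, takes both signs in every neighborhood of $\mu_0$.
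\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:corner}. We now fix $f_0$, and choose the sign of $\psi_b$ so that
\begin{equation}\label{eq:sign}
\partial g/\partial a<0 .
\end{equation}
Near $c_{b-1}$ we have
\begin{equation}\label{eq:sigma}
\psi_b\circ f^s=a+\sigma(|\psi_{b-1}|^{\mu}),
\end{equation}
where $\sigma$ is analytic, $\sigma(0)=0$ and $\sigma'(0)\ne0$.

We make the following choices, in this order. Take compact neighborhoods of $v_1$ and $v_{b-1}$ on which $f^{q-1}$ and $f^{s-1}$, respectively, are regular. Take the first so small that $\Theta'>3/2$ on the corresponding neighborhood of $c_1$, and take an interval $T$ as in (c) inside the latter. Take a small compact neighborhood of $(r,p)=(0,0)$ and a compact interval $M$ of values of $\mu$, as close to $\mu_0$ as we like, on which all this and (d) persist. By (e) we may assume that
\begin{equation}\label{eq:ends}
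g(0,0)\text{ has opposite signs at the two ends of }M .
\end{equation}
Next take $0<\rho<\rho_0/3$ so small that $[0,\rho]\times\{0\}$ is interior to the chosen neighborhood, and that the intervals $\psi_j^{-1}[-\rho,\rho]$ are missed along the three regular iterates just named. Finally let $n$ be large.

\subsection{Definition of the family}
We want each $c_i$, $i\ge2$, to land at a prescribed position $x_i$ near $c_{i-1}$. The orbit of $c_{b-1}$ will first pass close to $c_b$, on the side $a>0$. Take
$$
r\in[0,\rho],\qquad\theta_2,\dots,\theta_{b-1}\in[0,2],\qquad x\in[-\rho,\rho],\qquad\mu\in M,
$$
and let $p$ be near $0$. In the formulas below, $\lambda_i$, $\kappa_i$, $\zeta_{ij}$ and $\sigma$ are those of the map with coordinates $(r,p)$. Put
\begin{equation}\label{eq:A}
\A(\xi)=\Big\{\kappa_b\Big(\lambda_b^{-n}\big[\lambda_b^m\zeta_{b,b-2}(\pm\xi)-\zeta_{b,b-1}(x)\big]\Big)\Big\}^{1/\ell_b},
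\end{equation}
with the sign chosen so that $\A'$ and $\sigma'$ have opposite signs. By \eqref{eq:m} the square bracket is $\asymp1$. Starting from $r_1=r$, define recursively
\begin{align}
x_i&=(2\theta_i-1)\,r_{i-1}&&(2\le i\le b-1),\label{eq:xi}\\
r_i^{\ell_i}&=\kappa_i\Big(\lambda_i^{-n}\big[\zeta_{i,i-1}(-r_{i-1})-\zeta_{i,i-1}(x_i)\big]\Big)&&(2\le i\le b-2),\label{eq:ri}\\
\sigma(r_{b-1}^{\mu})&=\A(-r_{b-2})-\A(x_{b-1}),\label{eq:rlast}
\end{align}
and put $x_b=x$. The equations to be solved for $p$ are
\begin{equation}\label{eq:system}
t_i=\lambda_i^{-n}\zeta_{i,i-1}(x_i)\quad(i\in B),\qquad a=\A(x_{b-1}).
\end{equation}

\begin{lemma}\label{lem:solve}
For large $n$ the following hold.
\begin{enumerate}
\item The system \eqref{eq:system} has a unique solution $p$ near $0$. It is exponentially small, continuous in all variables and $C^1$ in $x$.
\item Along this solution $dg/dx\le-c_n$, for a constant $c_n>0$.
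\item For each $\theta_b\in[0,2]$, the further equation $x=(2\theta_b-1)\,r_{b-1}$ has a unique solution $x$, continuous in all variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x_i+r_{i-1}=2\theta_ir_{i-1}$, formulas \eqref{eq:ri} and \eqref{eq:rlast} have the form
\begin{equation}\label{eq:product}
r_i^{\ell_i}=\theta_i\,r_{i-1}\,E_i\qquad(2\le i\le b-1).
\end{equation}
Here $E_i>0$ is an exponentially small analytic function of $(r,p,r_{i-1},\theta_i,x)$, and the first derivatives of $\log E_i$ are $O(n)$. Fix $r$ and the $\theta_i$. By induction on $i$, either $r_i$ vanishes identically, or the derivatives of $\log r_i$ with respect to $p$ and $x$ are $O(n)$. In both cases $r_i$ and its derivatives in $p$ and $x$ are exponentially small for $i\ge2$. So the right hand side $\Xi$ of \eqref{eq:system} and its derivative $D_p\Xi$ are exponentially small, and (1) follows from the contraction principle.

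The numbers $x_2,\dots,x_{b-1}$ do not involve $x$. Hence $\partial\Xi/\partial x$ has only two non-zero components. The $t_b$-component is $O(\lambda_b^{-n})$. The $a$-component is positive, because $\zeta_{b,b-1}$ is decreasing, and it is $\asymp\lambda_b^{-n/\ell_b}$. As $\ell_b>1$, the direction of
$$
dp/dx=(1-D_p\Xi)^{-1}\,\partial\Xi/\partial x
$$
tends uniformly to the positive $a$-direction. Now (2) follows from \eqref{eq:sign}.

Along the solution, $r_{b-1}$ and $dr_{b-1}/dx$ are exponentially small. So the equation in (3) is again a fixed point equation for a contraction.
\end{proof}

For each $\mu\in M$ we have now defined a map
$$
\Pi\colon[0,\rho]\times[0,2]^{b-1}\to\V,\qquad(r,\theta_2,\dots,\theta_b)\mapsto(r,p),
$$
jointly continuous with $\mu$. Its values lie in the interior of $\V$, because $t_i>0$ for $i\in B$, while $v_1$ and $v_{b-1}$ are interior to $I$ already for $f_0$. We define $r_b$ by \eqref{eq:ri} with $i=b$. On
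$$
\Omega=(0,\rho)\times(0,2)^{b-1}
$$
all $r_i$ are positive. There $\Pi$ is injective: \eqref{eq:system} recovers the $x_i$ from $(r,p)$, and then the $\theta_i$ and $r_i$ are recovered one after the other. By invariance of domain, $\Pi|\Omega$ is a homeomorphism onto an open set.

\subsection{The minimum of $g$}
We write $g$ also for $g\circ\Pi$. Let
$$
\Q=[0,\rho]\times[0,1]^{b-1},\qquad\Q'=[0,\rho]\times\{(1,\dots,1)\}.
$$
Then $\Q\setminus\Omega$ is the union of the faces $r=0$, $r=\rho$ and $\theta_i=0$, and $\Q'\setminus\Omega$ consists of the two ends of $\Q'$. The next proposition is the key step.

\begin{proposition}\label{prop:min}
Let $n$ be large and let $X$ be $\Q$ or $\Q'$. Then there is $\mu\in M$ for which
$$
\min_Xg<0<\min_{X\setminus\Omega}g .
$$
\end{proposition}

\begin{proof}
In the first three steps we show, for every $\mu\in M$, that $\min_Xg$ is not attained on $X\setminus\Omega$.

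\smallskip\noindent{\bf Step 1: points with $r=\rho$.}
As $n\to\infty$, $g\circ\Pi$ converges uniformly to $g(r,0)$, which is strictly increasing in $r$. So for large $n$ the minimum is not attained at $r=\rho$. By \eqref{eq:ends} we also find that $\min_Xg$ has opposite signs at the two ends of $M$. We now fix $n$, and allow constants to depend on it.

\smallskip\noindent{\bf Step 2: points with $r_{b-1}>0$ and $\theta_b=0$.}
These occur only for $X=\Q$. At such a point $x<0$. Replacing $\theta_b$ by $1/2$ makes $x=0$, and this lowers $g$ by Lemma~\ref{lem:solve}(2).

\smallskip\noindent{\bf Step 3: points with $r_{b-1}=0$.}
Write $\theta_1=r$, and let $i\le b-1$ be the first index with $\theta_i=0$. Then $r_j=0$ for $j\ge i$ and $x_j=0$ for $j>i$. So the map does not depend on $\theta_{i+1},\dots,\theta_b$, and we may assume that these are all equal to $1$.

Now replace $\theta_i$ by a small $\tau>0$. The new point is still in $X$. Put
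$$
z=\tau\ \text{ if }i=b-1,\qquad z=\tau^{1/L}\ \text{ otherwise, where }L=\prod_{j=i}^{b-2}\ell_j .
$$
By \eqref{eq:product}, and since $\ell_1=1$, we have, uniformly in $p$ and $x$,
$$
\tau\le z,\qquad r_j=O(z)\quad(i\le j\le b-2),\qquad r_{b-1}\asymp z^{1/\mu}.
$$
First keep $x=0$. For fixed $p$, the numbers $r,x_2,\dots,x_{b-1}$ have changed by $O(z)$. Hence so has $\Xi$, and therefore so have its fixed point and the value of $g$. Next let $x$ grow from $0$ to its actual value $r_{b-1}$. By Lemma~\ref{lem:solve}(2) this lowers $g$ by at least a constant times $z^{1/\mu}$. As $\mu>1$, the net change of $g$ is negative for small $\tau$.

\smallskip\noindent{\bf Step 4: choice of $\mu$.}
The functions $\min_Xg<\min_{X\setminus\Omega}g$ are continuous on $M$, and the first takes both signs. Let $\mu'$ be a boundary point in $M$ of the set where the first is negative. At $\mu'$ the first vanishes and the second is positive. Any point of that set close to $\mu'$ has the required property.
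\end{proof}

\section{The entropy is minimal exactly when all turning points are trapped}\label{sec:entropy}

For a map $f\in\Pi(\Omega)$, consider the disjoint intervals
$$
U_i=\psi_i^{-1}[-r_i,r_i]\quad(1\le i\le b),\qquad U=U_1\cup\dots\cup U_b,
$$
and put $U_0=U_1$. Let $y_0=\psi_1^{-1}(-r)$ be the periodic endpoint of $U_1$. An \emph{outer neighborhood} of an endpoint of an interval is a one-sided neighborhood on the side away from the interval.

\begin{lemma}\label{lem:traps}
There are integers $N_i$ and compact intervals $V_i$, $1\le i\le b$, which depend continuously on $f\in\Pi(\Omega)$ and have the following properties.
\begin{enumerate}
\item $f^{N_i}$ maps $V_i$ homeomorphically onto $U_{i-1}$, and $f^j(V_i)\cap U=\emptyset$ for $0\le j<N_i$.
\item $f(\partial U_i)$ is an endpoint of $V_i$, and $f(U_i)$ and $V_i$ lie on the same side of it.
\item $f(U_1)\subset V_1$ if and only if $g\le0$. For $i\ge2$, $f(U_i)\subset V_i$ if and only if $\theta_i\le1$. In case of equality, $f(c_i)$ is the other endpoint of $V_i$.
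\item Each outer neighborhood of $y_0$ contains an interval which some iterate maps homeomorphically onto $I'$, all earlier images being disjoint from $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1$ be the pullback of $U_1$ by $f^{q-1}$ near $v_1$. For $i\in B$, let $V_i=G_{i,n}(U_{i-1})$. By \eqref{eq:kappa}, \eqref{eq:A} and \eqref{eq:system}, $f$ maps the interval
$$
J=\psi_b^{-1}\big(\A[-r_{b-2},r_{b-2}]\big)\subset D_b
$$
homeomorphically onto $G_{b,n-m}(U_{b-2})$. Let $V_{b-1}$ be the pullback of $J$ by $f^{s-1}$ near $v_{b-1}$.

Comparing \eqref{eq:A} with \eqref{eq:ri} for $i=b$, and using \eqref{eq:m}, we get $\A>r_b$. So $J\cap U=\emptyset$. The other intervals in (1) miss $U$ by the choice of $\rho_0$ and $\rho$.

For $i=1$, (2) and (3) follow from \eqref{eq:rg}. For $i\ge2$, read $f^{N_i+1}$ in the chart $\psi_i$ and the appropriate chart $\pm\psi_{i-1}$. By \eqref{eq:kappa}, \eqref{eq:sigma} and our sign conventions it is an even function with a maximum at $0$. By \eqref{eq:system} the maximal value is $x_i=(2\theta_i-1)r_{i-1}$, and by \eqref{eq:ri} or \eqref{eq:rlast} the value at $\pm r_i$ is $-r_{i-1}$. This gives (2) and (3).

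For (4), pull $T$ back repeatedly by the increasing branch of \eqref{eq:return}. Since $\Theta'>3/2$, the resulting intervals converge to $y_0$ from outside $U_1$.
\end{proof}

We call the intervals $U_i$ and $f^j(V_i)$, $0\le j<N_i$, \emph{traps}. Let $Q$ consist of $\partial I$ and the endpoints of all traps. It is a finite set and $f(Q)\subset Q$. It misses the interior of $U$, and hence the interior of every trap. Each point of $Q\setminus\partial I$ is eventually mapped to $y_0$, and outer neighborhoods are mapped to outer neighborhoods along the way.

\begin{lemma}\label{lem:order}
The order of the points of $Q\cup\{c_1,\dots,c_b\}$ and the action of $f$ on $Q$ are the same for all $f\in\Pi(\Omega)$.
\end{lemma}

\begin{proof}
The endpoints of the traps move continuously and are never turning points. As $\Omega$ is connected, their itineraries with respect to the laps are constant. Suppose that two of them coincide for one map. Then they have the same itinerary and reach $y_0$ at a common time, and this is so for every map in $\Pi(\Omega)$. Since $f$ is injective on laps, they coincide for every such map.
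\end{proof}

The set $Q$ cuts $I$ into closed intervals, among which are the traps. Draw an arrow $J\to J'$ between two of them if $J$ is not one of the $U_i$ and $f(J)\supset J'$. By Lemma~\ref{lem:order} this graph does not depend on $f$. Let $e^{h_0}$ be its spectral radius. The graph is the Markov graph of the map obtained by flattening $f$ on each $U_i$. So $h_0$ is the entropy of the flattened map, see \cite[Section 4.4]{ALM}. It is also the entropy of $f$ on the set $\Lambda$ of points which never enter the interior of $U$. By \eqref{eq:high}, $h_0>h_*$.

\begin{proposition}\label{prop:entropy}
Let $f=\Pi(r,\theta)$ with $(r,\theta)\in\Omega$. If $(r,\theta)\in\Q$ and $g\le0$, then $\htop(f)=h_0$. Otherwise $\htop(f)>h_0$.
\end{proposition}

\begin{proof}
In the first case $f(U_i)\subset V_i$ for all $i$. Every point outside $\Lambda$ then enters the cycle of the periodic interval $U_1$. This cycle contains a single turning point, so it carries entropy at most $\log2<h_0$. Every invariant measure lives on the union of $\Lambda$ and the cycle, and so $\htop(f)=h_0$.

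Now suppose that $f(U_i)\not\subset V_i$ for some $i$. Choose a strongly connected component of the graph with spectral radius $e^{h_0}$. A path is determined by its last vertex and the laps which it visits. As $h_0>\log2$, the component has a vertex $J$ outside the two outermost laps, and hence $J\subset I'$. It is not a trap, because all paths from a trap come to an end.

Thus $J$ is an outer neighborhood of an endpoint of some trap. By Lemma~\ref{lem:traps}(4), an interior point of $J$ is mapped into the interior of $U_i$ without entering $U$ earlier. So there is a path from $J$ to $U_i$. A shortest such path determines a subinterval $J_*\subset J$ which is mapped onto $U_i$. Our assumption means that $f(U_i)$ contains an outer neighborhood of an endpoint of $V_i$. By Lemma~\ref{lem:traps}(4) again, $f^L(J_*)\supset I'\supset J$ for some $L$.

Each first return loop $\gamma$ of the graph at $J$, of length $|\gamma|$, determines a subinterval $J_\gamma\subset J$ with $f^{|\gamma|}(J_\gamma)=J$. None of the paths defining $J_*$ and the $J_\gamma$ is an initial part of another, so these intervals have disjoint interiors. By the Perron--Frobenius theorem, $\sum_\gamma e^{-h_0|\gamma|}=1$. Hence there are $h>h_0$ and a finite set $\mathcal F$ of such loops with
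$$
e^{-hL}+\sum_{\gamma\in\mathcal F}e^{-h|\gamma|}\ge1 .
$$
For large $N$ the total variations satisfy
$$
\Var(f^N|J)\ge\Var(f^{N-L}|J)+\sum_{\gamma\in\mathcal F}\Var(f^{N-|\gamma|}|J).
$$
By induction, $\Var(f^N|J)\ge ce^{hN}$ for some $c>0$. Each lap of $f^N$ contributes at most $2$ to the variation, so $\htop(f)\ge h>h_0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In this section we assume Proposition~\ref{prop:base}.

\begin{proof}[Proof of the Main Theorem]
Take $\mu$ from Proposition~\ref{prop:min} with $X=\Q$. Then $\{g\le0\}\cap\Q$ is a non-empty compact subset of $\Omega$. Let $\mathcal K\subset\Omega$ be a closed box which contains it in its interior, and put $K=\Pi(\mathcal K)$. Then $\partial K=\Pi(\partial\mathcal K)$. By Proposition~\ref{prop:entropy}, $\min_K\htop=h_0>h_*$ and $\htop>h_0$ on $\partial K$. By \eqref{eq:cont}, $K$ is a well.

Let $\mathcal O_1$ be the set of $(\ell_i)_{i\ne k}\in(1,\infty)^{b-1}$ for which there is a well when $\ell_k=1$. We have found a point of $\mathcal O_1$ by an arbitrarily small change of one prescribed coordinate of an arbitrary point. So $\mathcal O_1$ is dense in every line parallel to a coordinate axis. By Lemma~\ref{lem:well}, it is open and has the property stated in the Main Theorem.
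\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\mu$ from Proposition~\ref{prop:min} with $X=\Q'$. There are $0<r'<r''<\rho$ such that, along $\Q'$, the function $g$ is positive at $r'$ and $r''$ and negative somewhere between them. So it has two zeros in $(r',r'')$, and these give two distinct maps. For both, Lemma~\ref{lem:traps}(3) shows that each $f(c_i)$ is the endpoint of $V_i$ other than $f(\partial U_i)$. Hence the critical orbits are finite, and by Lemma~\ref{lem:order} the two maps are combinatorially equivalent.

This conclusion survives a small change of all the orders, including $\ell_1$. Indeed, for general $\ell_1$ we replace $\Theta(|\xi|)$ and $\Theta(r)$ in \eqref{eq:return} and \eqref{eq:rg} by $\Theta(|\xi|^{\ell_1})$ and $\Theta(r^{\ell_1})$. Near the compact arc $r'\le r\le r''$ all $r_i$ are positive. So the equations which define the arc are analytic in $(v,\ell)$, and they are non-degenerate by Proposition~\ref{prop:base}(d) and the proof of Lemma~\ref{lem:solve}. By the implicit function theorem the arc persists. So do the three signs of $g$, and Lemmas~\ref{lem:traps} and~\ref{lem:order} along the arc.

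Let $\mathcal O_2$ be the set of $(\ell_i)_{i\ne k}$ such that the conclusion of Theorem~A holds for all orders near the vector completed by $\ell_k=1$. It is open, and dense in every line parallel to a coordinate axis. We take $\mathcal O=\mathcal O_1\cap\mathcal O_2$.
\end{proof}

\section{Periodic corners of slope two accumulate on the full map}\label{sec:corner}

It remains to prove Proposition~\ref{prop:base}. Write $e=b-1$. We let the orbit of the corner pass so close to $c_e$ that the contraction there balances the expansion along the rest of the orbit. After a rescaling of a kind familiar from the study of small windows, compare \cite{Mil}, the return map converges to an explicit map, for which the signs can be computed.

Throughout we work on the two-dimensional face $\{t_i=0\ ;\ i\in B\}$. We let $\mu$ range over an arbitrarily small interval $[\mu_-,\mu_+]\subset(1,\infty)$ around $\ell_e^*$. The integer $n$ below is unrelated to the one in Section~\ref{sec:family}, and $o(1)$ refers to $n\to\infty$, uniformly in $\mu$.

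\smallskip\noindent{\bf Step 1: the return map.}
For $y,z$ near $0$ consider the equations
$$
t_1=\lambda_1^{-n}\zeta_{1e}(-y),\qquad t_e=\lambda_e^{-n}\zeta_{e1}(z).
$$
For large $n$ they have a unique small solution $(t_1,t_e)$. It is positive and analytic in $(y,z,\mu)$, and it is exponentially small together with its derivatives of any fixed order. The equations can also be solved for $(y,z)$, so these are local coordinates on the face.

Give $\psi_e$ and $\psi_1$ the signs used in $\zeta_{1e}$ and $\zeta_{e1}$. The equations say that $c_1$ lands at $\psi_e=-y$ and that $c_e$ lands at $\psi_1=z$. By \eqref{eq:kappa}, the point $\psi_1=-w$ is pulled back along $G_{e,n}$ to the points $\psi_e=\pm\eta$, and the point $\psi_e=-\eta$ is pulled back along $G_{1,n}$ to the points $\psi_1=\pm w'$, where
\begin{align*}
\eta^\mu&=\kappa_e\big(\lambda_e^{-n}[\zeta_{e1}(-w)-\zeta_{e1}(z)]\big)=\beta(w,y,z)\,(z+w),\\
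w'&=\kappa_1\big(\lambda_1^{-n}[\zeta_{1e}(-\eta)-\zeta_{1e}(-y)]\big)=\alpha(\eta,y,z)\,(\eta-y).
\end{align*}
This defines positive analytic functions $\alpha$ and $\beta$. The derivatives of $\log\alpha$ and $\log\beta$ of any fixed positive order, in the displayed variables, are bounded uniformly in $n$. For the terms $n\log\lambda_i$ this holds because the derivatives of $(t_1,t_e)$ are exponentially small. The values $\alpha_0,\beta_0$ at the origin satisfy $\log(1/\alpha_0)\asymp\log(1/\beta_0)\asymp n$.

Put $\delta=(\alpha_0^\mu\beta_0)^{1/(\mu-1)}$ and $\delta'=\delta/\alpha_0=(\beta_0\delta)^{1/\mu}$. Both are exponentially small. In the rescaled variables
$$
(w,w',z)=\delta\,(W,W',Z),\qquad(\eta,y)=\delta'\,(H,Y),
$$
the two pullbacks become
\begin{equation}\label{eq:pull}
H^\mu=\frac\beta{\beta_0}\,(Z+W),\qquad W'=\frac\alpha{\alpha_0}\,(H-Y).
\end{equation}
In the coordinate $\psi_1/\delta$, the return map near $c_1$ is therefore $\xi\mapsto\Phi_n(|\xi|)$, where
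$$
\Phi_n(X)\longrightarrow Z-(Y+X)^\mu .
$$
The convergence holds with all derivatives in $(X,Y,Z)$, uniformly on compact subsets of $\{Y+X>0\}$.

\smallskip\noindent{\bf Step 2: slope two.}
Rescaling multiplies $r$ by a positive constant and does not change $g$, so we compute both in the new coordinate. For the limit map, $u=Z-Y^\mu$ and $\Theta(X)=(Y+X)^\mu-Y^\mu$. The equations $r=g=0$ become
\begin{equation}\label{eq:limit}
\mu Y^{\mu-1}=2,\qquad Z=Y^\mu=2Y/\mu .
\end{equation}
At this point
\begin{equation}\label{eq:drdg}
dr=du=dZ-2\,dY,\qquad dg=\mu(\mu-1)Y^{\mu-2}\Big(dY+\frac{dr}2\Big)=\frac{\mu-1}Y\,dZ .
\end{equation}
These differentials are independent. So for large $n$ the equations $r=g=0$ have a unique solution $(Y,Z)$ near \eqref{eq:limit}. It is analytic in $\mu$ and tends to \eqref{eq:limit} as $n\to\infty$. Call this curve of maps $\mathcal C_n$. Since $y>0$, property (a) holds along $\mathcal C_n$.

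\smallskip\noindent{\bf Step 3: preimages of $c_b$.}
Define $\eta_0>0$ by
$$
\eta_0^\mu=\kappa_e\big(\lambda_e^{-n}[\lambda_e^m\zeta_e(c_b)-\zeta_{e1}(z)]\big).
$$
The points $\psi_e=\pm\eta_0$ are mapped by $f$ to $G_{e,n-m}(c_b)$. By \eqref{eq:m}, $\eta_0^\mu\asymp\beta_0$, and $\log\eta_0$ has bounded derivatives in $(y,z)$. Let $W_1$ be obtained from $H=\eta_0/\delta'$ by the second formula in \eqref{eq:pull}. Then $W_1\asymp\delta^{-1/\mu}$, so $\log W_1\asymp n$.

Write \eqref{eq:pull} as $W'=\Gamma_n(W)$, and put $W_{j+1}=\Gamma_n(W_j)$. For $0\le W\le W_1$ the unscaled variables are exponentially small, so $\alpha/\alpha_0$ and $\beta/\beta_0$ are $1+o(1)$. On $\mathcal C_n$ we have $\Gamma_n(0)=0$, and in the same range of $W$
\begin{equation}\label{eq:Gamma}
0<\Gamma_n'(W)=\frac{1+o(1)}\mu\,(Z+W)^{1/\mu-1}\le\frac12+o(1).
\end{equation}
Hence $W_j$ decreases to $0$. The points $\psi_1=\pm\delta W_j$ are mapped to $c_b$ by a regular iterate. The same argument applies to every point of $I'$ in place of $c_b$, and this proves (c).

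\smallskip\noindent{\bf Step 4: choice of $\mu$.}
On $\mathcal C_n$, \eqref{eq:pull} gives $\log(Z+W_{j+1})=\mu^{-1}\log(Z+W_j)+O(1)$, and therefore
$$
\log(Z+W_j)=\mu^{1-j}\log(Z+W_1)+O(1).
$$
Together with \eqref{eq:Gamma}, this shows that the first $j$ with $W_j\le Z$ is
$$
\frac{\log n}{\log\mu}+O(1).
$$
The values at $\mu_-$ and $\mu_+$ differ by an amount which tends to infinity with $n$. So for large $n$ there is $j=j_n$, with $j_n\to\infty$, such that
$$
\chi=Z-W_{j_n}
$$
has opposite signs at the two ends of $\mathcal C_n$. As $\chi$ is analytic along $\mathcal C_n$, it has a zero at which it changes sign. Let $f_0$ be the corresponding map, and $\mu_n$ its value of $\mu$. For $f_0$, the point $c_e$ lands at $\psi_1=z=\delta W_{j_n}$ and then on $c_b$. This proves (b). Note that $f_0$ is as close to $(v^*,\ell^*)$ as we like.

\smallskip\noindent{\bf Step 5: the signs.}
Pass to a subsequence along which $\mu_n$ converges, and call the limit $\mu$. A dot will denote the derivative at $f_0$ along a fixed unit vector in the $(Y,Z)$-plane. We claim that
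\begin{equation}\label{eq:bound}
|\dot W_j|\le C\,(Z+W_j)
\end{equation}
with $C$ independent of $j$ and $n$. This holds for $j=1$ by Step 3. Differentiating \eqref{eq:pull} gives
$$
\dot W_{j+1}=\Gamma_n'(W_j)\,\dot W_j+O(Z+W_{j+1}).
$$
By \eqref{eq:Gamma} and \eqref{eq:limit},
\begin{equation}\label{eq:contract}
\Gamma_n'(W_j)\,\frac{Z+W_j}{Z+W_{j+1}}=(1+o(1))\,\frac{Y+W_{j+1}}{\mu\,(Z+W_{j+1})}\le\max\Big\{\frac12,\frac1\mu\Big\}+o(1).
\end{equation}
This is bounded away from $1$, and \eqref{eq:bound} follows by induction.

Since $W_{j_n}=Z$, for each fixed $i\ge1$ the numbers $W_{j_n-i}$ converge to a positive limit. So $\Gamma_n'(W_{j_n-i})$ converges to some $\gamma_i\in(0,1/2)$, and for $j=j_n-i$ the derivative of \eqref{eq:pull} reads
$$
\dot Z+\dot W_{j+1}=(\dot Z-\dot Y)+\gamma_i\,(\dot Z+\dot W_j)+o(1).
$$
Use this for $i=1,\dots,N$. By \eqref{eq:bound} and \eqref{eq:contract}, the term which remains is exponentially small in $N$. Letting first $n\to\infty$ and then $N\to\infty$, we get
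$$
\dot Z+\dot W_{j_n}\longrightarrow S\,(\dot Z-\dot Y),\qquad S=1+\gamma_1+\gamma_1\gamma_2+\dots\in(1,2).
$$
So in the limit, by \eqref{eq:drdg},
$$
d\chi=2\,dZ-S\,(dZ-dY)=\Big(2-\frac S2\Big)dZ-\frac S2\,dr .
$$
Thus $dr$ and $d\chi$ are independent, and
$$
dg=\frac{\mu-1}Y\cdot\frac{S\,dr+2\,d\chi}{4-S}.
$$
Hence, for large $n$ in the subsequence, $(r,\chi)$ are coordinates on the face near $f_0$, with $\partial g/\partial r>0$ and $\partial g/\partial\chi>0$.

The iterate which carries the point $\psi_1=\delta W_{j_n}$ to $c_b$ is regular. So, on the face, $a$ is the product of $\chi$ and a non-vanishing analytic function. Since the face is cut out by the coordinates $t_i$, $i\in B$, this proves (d).

Finally, on the line $r=0$ in the face, $g$ is strictly increasing in $\chi$ and vanishes at the point of $\mathcal C_n$. So the value of $g$ at $\chi=0$ and the value of $\chi$ on $\mathcal C_n$ have opposite signs. The latter changes sign at $\mu_n$. This proves (e) and completes the proof of Proposition~\ref{prop:base}.\hfill\qed

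\end{document}
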